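\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sig}{\Sigma}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Mod}[1]{\lVert #1\rVert}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\begin{document}

\title[Heat flow on gauged holomorphic maps]{A short proof of existence and convergence for the heat flow on gauged holomorphic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

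\begin{abstract}
We give a short proof of Venugopalan's theorems on the gradient flow of the vortex functional over a compact Riemann surface, with or without boundary. The flow is constructed by a contraction in $L^1([0,T],L^2)$, using only the linear heat semigroup. The contraction also bounds the length of a flow line in the complex gauge group by the $L^2$ norm of the moment map. If the surface has boundary, or if the energy is small, Poincar\'e's inequality makes this norm decay exponentially. The whole flow line then converges smoothly, modulo gauge, to a vortex in its own complex gauge orbit. In the remaining cases a subsequence converges to a critical point up to sphere bubbling.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a principal bundle over a Riemann surface and a K\"ahler manifold on which the structure group acts. A connection turns the associated fiber bundle into a complex manifold, and a connection together with a holomorphic section is called a \emph{gauged holomorphic map}. The gauge group acts on these pairs with a moment map, whose zeros are the \emph{symplectic vortices}. Venugopalan \cite{V} proved that the gradient flow of the squared norm of this moment map exists for all time and subconverges, up to bubbling, to a critical point. She also proved that, on a surface with boundary, the flow takes every gauged holomorphic map to a vortex. In this paper we prove these results again by a much shorter route.

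The finite dimensional model is the gradient flow of the squared norm of a moment map on a compact K\"ahler manifold. By Kempf--Ness \cite{KN} and Kirwan \cite{Kirwan}, this flow runs along orbits of the complexified group and detects their stability. Atiyah and Bott \cite{AB} proposed the same picture for connections on a surface, where the analysis was carried out by Daskalopoulos \cite{Das} and R{\aa}de \cite{Rade}. Donaldson \cite{D85} recast the flow as an equation for a Hermitian metric, and showed in \cite{D92} that its Dirichlet problem involves no stability condition. For gauged holomorphic maps on a closed surface, the relevant stability condition is due to Mundet \cite{Mundet}.

Here is the setting. Let $\Sig$ be a compact connected Riemann surface with a metric and with smooth, possibly empty, boundary. Let $K$ be a compact connected Lie group and $P\to\Sig$ a principal $K$-bundle. Let $(X,\omega,J)$ be a compact K\"ahler Hamiltonian $K$-manifold with moment map $\Phi:X\to\kk$, and let $L_x:\kk\to T_xX$ be the infinitesimal action. For a connection $A$ on $P$ and a section $u$ of $P(X)=P\times_KX$, set $F_{A,u}=*F_A+\Phi(u)$. A vortex is a pair with $\delbar_Au=0$ and $F_{A,u}=0$. With the convention $*dx=dy$, the downward gradient flow of $\frac12\Mod{F_{A,u}}_{L^2}^2$ is
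\begin{equation}\label{eq:flow}
\partial_tA=*d_A\mu,\qquad \partial_tu=-JL_u\mu,\qquad \mu|_{\partial\Sig}=0,\qquad\text{where }\mu=F_{A,u}.
\end{equation}

\begin{theorem}[Global existence]\label{thm:exist}
For every pair $(A_0,u_0)$ of class $H^1\times C^0$, the system \eqref{eq:flow} has a unique solution $(A_t,u_t)\in C^0([0,\infty),H^1\times C^0)$ with this initial value and with $\mu\in L^2_{\rm loc}([0,\infty),H^1_0)$. If $(A_0,u_0)$ is smooth, there are gauge transformations $k_t$ of class $H^2$ such that
\[
(\tilde A_t,\tilde u_t):=k_t(A_t,u_t)
\]
is smooth on $[0,\infty)\times\Sig$ outside the corner $\{0\}\times\partial\Sig$.
\end{theorem}

In the next three theorems $(A_0,u_0)$ is a smooth gauged holomorphic map, and $(\tilde A_t,\tilde u_t)$ is the smooth flow constructed in Proposition \ref{prop:smooth}.

\begin{theorem}[Subsequential convergence]\label{thm:conv}
There are times $t_j\to\infty$, smooth gauge transformations $k_j$, a gauged holomorphic map $(A_\infty,u_\infty)$ of class $H^2\times C^1$ and a finite set $Z\subset\Sig$ with the following properties.
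\begin{enumerate}
\item[(a)] $k_j\tilde A_{t_j}\to A_\infty$ weakly in $H^2$.
\item[(b)] If $\Sig$ is closed, then $k_j\tilde u_{t_j}$ Gromov converges to a nodal map consisting of $u_\infty$ and trees of holomorphic spheres in the fibers over $Z$. The convergence to $u_\infty$ is in $C^1_{\rm loc}(\Sig\setminus Z)$.
\item[(c)] If $\partial\Sig\ne\emptyset$, then $Z=\emptyset$ and $k_j\tilde u_{t_j}\to u_\infty$ in $C^1(\Sig)$.
\item[(d)] The limit is critical: $d_{A_\infty}F_{A_\infty,u_\infty}=0$ and $L_{u_\infty}F_{A_\infty,u_\infty}=0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Surfaces with boundary]\label{thm:bdry}
Suppose $\partial\Sig\neq\emptyset$.
\begin{enumerate}
\item[(a)] As $t\to\infty$, the pair $(\tilde A_t,\tilde u_t)$ converges in $C^\infty(\Sig)$ to a vortex $e^{i\xi}(A_0,u_0)$, where $\xi$ is a smooth section of $P(\kk)$ vanishing on $\partial\Sig$.
\item[(b)] Every limit as in Theorem \ref{thm:conv} is gauge equivalent to this vortex.
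\item[(c)] The section $\xi$ is the only one of class $H^2$ that vanishes on $\partial\Sig$ and makes $e^{i\xi}(A_0,u_0)$ a vortex. In particular it is unique in $W^{2,q}$ for all $q>2$.
\end{enumerate}
\end{theorem}

To state the counterpart for closed surfaces, put
\begin{gather*}
E(A,u)=\tfrac12\int_\Sig |F_A|^2+|\Phi(u)|^2+|d_Au|^2,\\
c_0=\inf\{|\Phi(x)|: x\in X\text{ has infinite stabilizer}\}.
\end{gather*}

\begin{theorem}[Closed surfaces, small energy]\label{thm:closed}
Suppose that $\Sig$ is closed, that $K$ acts on $\Phi^{-1}(0)$ with finite stabilizers, and that $2E(A_0,u_0)<c_0^2\vol(\Sig)$. Then the three conclusions of Theorem \ref{thm:bdry} hold.
\end{theorem}

\begin{theorem}[Linear targets]\label{thm:vs}
For smooth gauged holomorphic initial data, Theorems \ref{thm:exist}--\ref{thm:closed} remain true when $X$ is a unitary representation of $K$ with proper moment map.
\end{theorem}

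These are Theorems 1.1--1.5 of \cite{V}, with two improvements and one correction. First, the hypothesis $\Phi(u_0)|_{\partial\Sig}=0$, which \cite{V} needs for convergence, is removed. Second, in Theorems \ref{thm:bdry} and \ref{thm:closed} the whole flow line converges smoothly. The correction concerns a constant.

\begin{remark}
In \cite{V} the hypothesis of Theorem \ref{thm:closed} is printed as $E\le c_0^2\vol(\Sig)$, with the same normalization of $E$. In that form the statement is false. Let $S^1$ rotate $X=\mathbb P^1$, with $\Phi=\pm c_0$ at the poles. The trivial connection and the constant map to a pole form a stationary solution of \eqref{eq:flow}. It is not a vortex, and it has $2E=c_0^2\vol(\Sig)$. So the threshold in Theorem \ref{thm:closed} is sharp.
\end{remark}

Several other treatments of the flow exist. Lin \cite{Lin} and Lin--Shen \cite{LS} prove global existence for smooth data on a closed base, continuing Donaldson's equation by maximum principle estimates in the manner of Hong \cite{Hong}. Trautwein \cite{Tr} takes existence from \cite{V}. He obtains convergence of the whole flow line from a \L ojasiewicz inequality, on a closed surface and for an analytic, holomorphically aspherical target. Song and Wang \cite{SW} construct weak solutions of the Yang--Mills--Higgs flow with $H^1$ data.

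Our proof rests on two properties of the linear heat equation with initial value in $L^2$ and source $N\in L^1([0,T],L^2)$. The solution is integrable in time with values in the Banach algebra $W^{1,p}$, and its time integral is continuous with values in $H^2$. These are just what is needed to solve the equations for $u$ and $A$ as ordinary differential equations. The flow is therefore the fixed point of a contraction in the single unknown $N$. This replaces the theory of mixed Sobolev spaces of fractional and negative order developed in \cite{V}. The contraction also gives the gauge invariant estimate
\begin{equation}\label{eq:key}
\int_s^{s+T}\bigl(\Mod{\mu_t}_{C^0}+\Mod{d_{A_t}\mu_t}_{L^p}\bigr)\,dt\le C\Mod{\mu_s}_{L^2},
\end{equation}
with $T$ and $C$ independent of $s$. Theorems \ref{thm:bdry} and \ref{thm:closed} follow by summing \eqref{eq:key} as a geometric series. They need no bubbling analysis, no perturbation of an approximate vortex, no prior solution of the Dirichlet problem and no maximum principle.

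Many of the ingredients are borrowed. Treating the curvature as an independent unknown is R{\aa}de's idea \cite{Rade}. The gain of two derivatives under time integration is used in \cite{V}, following R{\aa}de, to improve a solution already constructed; here it drives the iteration, which is of Fujita--Kato type \cite{FK}. Smoothness modulo gauge comes, as in \cite{V}, from Donaldson's equation. Exponential decay in the presence of a boundary goes back to \cite{D92}, and decay of the moment map is used for the abelian Higgs flow by Demoulini \cite{Dem} and Zhao \cite{Zhao}. Lemma \ref{lem:AB} is a version with parameters of \cite[Lemma 14.8]{AB}. Uniqueness of $\xi$ is the Kempf--Ness convexity argument, also used in \cite{V}.

Section \ref{sec:prelim} fixes notation. Section \ref{sec:flow} proves Theorem \ref{thm:exist} and the estimate \eqref{eq:key}. Section \ref{sec:conv} proves Theorems \ref{thm:conv}--\ref{thm:closed}, and Section \ref{sec:vs} proves Theorem \ref{thm:vs}. Beyond Sobolev inequalities and linear elliptic theory we use three standard theorems, which are stated in the appendix. No result of \cite{V} is used.

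\section{Preliminaries}\label{sec:prelim}

\subsection{Hamiltonian actions}
We identify $\kk$ with its dual by an invariant inner product. The moment map is equivariant and satisfies $d\lan\Phi,\xi\ran=\omega(L\xi,\cdot)$. For the metric $\omega(\cdot,J\cdot)$ this gives
\begin{equation}\label{eq:dPhi}
d\Phi(JL_x\xi)=L_x^*L_x\xi .
\end{equation}
Embed $K$ in some $U(n)$, and let $G\subset GL(n,\C)$ be its complexification. Each $g\in G$ is uniquely $ke^{i\xi}$ with $k\in K$ and $\xi\in\kk$, and $e^{2i\xi}=g^*g$. The action on $X$ extends to a holomorphic action of $G$ \cite{GS}. The same is true for a unitary representation, and we allow such targets throughout Section \ref{sec:flow}.

\subsection{Connections and complex gauge transformations}
Fix an exponent $p>8$ and a smooth connection $B$. We write $\nabla=d_B$ and $a=A-B$, and use $\nabla$ to define Sobolev norms. A subscript $0$, as in $H^1_0$, means vanishing on $\partial\Sig$; this is no condition if $\Sig$ is closed. We abbreviate $L^r([0,T],V)$ and $C^0([0,T],V)$ to $L^r_TV$ and $C_TV$. In two dimensions,
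\begin{equation}\label{eq:sob}
H^1\subset L^p,\quad W^{1,p}\subset C^0,\quad W^{1,p}\cdot W^{1,p}\subset W^{1,p},\quad W^{1,p}\cdot H^1\subset H^1,
\end{equation}
and the first two inclusions are compact. We write $\Delta_A=d_A^*d_A$ on sections, and often use Kato's inequality $|d|\eta||\le|d_A\eta|$.

Complex gauge transformations are sections of the conjugation bundle $P\times_KG$, which we view as matrix valued. They act on sections of $P(X)$ pointwise, and on connections by $\delbar_{gA}=g\circ\delbar_A\circ g^{-1}$. Equivalently,
\begin{equation}\label{eq:act}
(gA-A)^{0,1}=-(\delbar_Ag)g^{-1}.
\end{equation}
This action preserves the equation $\delbar_Au=0$. By \eqref{eq:sob}, transformations of class $W^{1,p}$ act smoothly on connections of class $L^p$. If $\partial_tg=-i\nu g$, with $\nu_t$ a section of $P(\kk)$, then $(A,u)=g(A_0,u_0)$ satisfies
\begin{equation}\label{eq:ode}
\partial_tA=*d_A\nu,\qquad\partial_tu=-JL_u\nu .
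\end{equation}

Let $h=g^*g$. Since $gA$ is unitary, $g^{-1}\circ d_{gA}\circ g=\delbar_A+h^{-1}\circ\partial_A\circ h$. Squaring gives $g^{-1}F_{gA}\,g=F_A+\delbar_A(h^{-1}\partial_Ah)$. Using $2i{*}\delbar_A\partial_Ah=\Delta_Ah+i[*F_A,h]$, we obtain Donaldson's formula \cite{D85}
\begin{equation}\label{eq:curv}
\begin{gathered}
\Delta_Ah=2i\,g^*(*F_{gA})\,g+\RR_A(h),\\
\RR_A(h):=2i{*}(\delbar_Ah\wedge h^{-1}\partial_Ah)-ih(*F_A)-i(*F_A)h .
\end{gathered}
\end{equation}
By continuity it holds for smooth $A$ and all $g$ of class $H^2$.

\subsection{The moment map of a pair}
For a pair $(A,u)$ define
\[
\D_{A,u}=\Delta_A+L_u^*L_u,\qquad \Q_{A,u}(\eta)=\Mod{d_A\eta}_{L^2}^2+\Mod{L_u\eta}_{L^2}^2 .
\]
In what follows, the first equation of \eqref{eq:ode} or \eqref{eq:flow} is understood in $L^2([0,T]\times\Sig)$. The second is an ordinary differential equation at almost every point of $\Sig$.

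\begin{lemma}\label{lem:var}
Let $(A,u)\in C_T(H^1\times C^0)$.
\begin{enumerate}
\item[(a)] If \eqref{eq:ode} holds with $\nu\in L^2_TH^1_0$, then $\partial_tF_{A,u}=-\D_{A,u}\nu$ in $L^2_TH^{-1}$.
\item[(b)] If $w\in L^2_TH^1_0$ and $\partial_tw=-\D_{A,u}w$, then $\frac d{dt}\Mod w^2_{L^2}=-2\Q_{A,u}(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Differentiating $F_A=F_B+d_Ba+\frac12[a\wedge a]$ gives $\partial_t{*F_A}=*d_A{*d_A\nu}=-\Delta_A\nu$. By \eqref{eq:dPhi}, $\partial_t\Phi(u)=-L_u^*L_u\nu$. This proves (a). In (b) we have $\partial_tw\in L^2_TH^{-1}$, so $\frac d{dt}\Mod w_{L^2}^2=2\lan\partial_tw,w\ran$ by \cite[\S5.9.2]{Evans}.
\end{proof}

In particular, every solution of \eqref{eq:flow} satisfies
\begin{equation}\label{eq:diss}
\tfrac d{dt}\Mod{\mu}_{L^2}^2=-2\Q_{A,u}(\mu).
\end{equation}

The form $\omega-d\lan\Phi,A\ran$ on $P\times X$ descends to a closed form $\Omega_A$ on $P(X)$. It restricts to $\omega$ on the fibers, and its cohomology class does not depend on $A$. On a closed surface, gauged holomorphic maps obey the energy identity of \cite[Proposition 3.1]{CGS}:
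\begin{equation}\label{eq:energy}
E(A,u)=\tfrac12\Mod{F_{A,u}}_{L^2}^2+\int_\Sig u^*\Omega_A .
\end{equation}

\section{The heat flow}\label{sec:flow}

\subsection{Existence of flow lines}
Let $\Lambda=1+\Delta_B$, acting on $L^2(\Sig,P(\kk))$ with domain $H^2\cap H^1_0$. It is self-adjoint and $\Lambda\ge1$. Moreover $\Mod{v}_{H^1}=\Mod{\Lambda^{1/2}v}_{L^2}$ and $\Mod v_{H^2}\le C\Mod{\Lambda v}_{L^2}$ on this domain.

\begin{lemma}[The linear estimate]\label{lem:linear}
Let $T\le1$, $\mu_0\in L^2$ and $N\in L^1_TL^2$, and put $m=\Mod{\mu_0}_{L^2}+\Mod N_{L^1_TL^2}$. The solution
\begin{equation}\label{eq:duhamel}
\nu_t=e^{-t\Lambda}\mu_0+\int_0^te^{-(t-s)\Lambda}N_s\,ds
\end{equation}
of $\partial_t\nu+\Lambda\nu=N$ satisfies, with $C$ independent of $T$,
\[
\Mod\nu_{C_TL^2}+\Mod\nu_{L^2_TH^1_0}+\Bigl\lVert\int_0^t\nu\Bigr\rVert_{C_TH^2}\le Cm,\qquad
\Mod{\nu}_{L^1_TW^{1,p}_0}\le CT^{1/p}m .
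\]
\end{lemma}

\begin{proof}
By the spectral theorem, $\Mod{\Lambda^\theta e^{-t\Lambda}}\le t^{-\theta}$ for $0\le\theta\le1$, and
\[
\int_0^\infty\Mod{\Lambda^{1/2}e^{-t\Lambda}v}_{L^2}^2\,dt=\tfrac12\Mod v_{L^2}^2 .
\]
The Gagliardo--Nirenberg inequality $\Mod w_{W^{1,p}}\le C\Mod w_{H^1}^{2/p}\Mod w_{H^2}^{1-2/p}$ then gives
\[
\Mod{e^{-t\Lambda}v}_{W^{1,p}}\le Ct^{-1+1/p}\Mod v_{L^2}.
\]
Minkowski's inequality, applied to \eqref{eq:duhamel}, yields the three bounds on $\nu$. Integrating the equation in time gives $\int_0^t\nu=\Lambda^{-1}\bigl(\mu_0-\nu_t+\int_0^tN\bigr)$, which yields the remaining one.
\end{proof}

\begin{proposition}[Short time existence]\label{prop:local}
Let $\rho>0$, and let $S\subset X$ be compact and $K$-invariant. There are constants $T,C>0$ with the following property. If $\Mod{a_0}_{H^1}\le\rho$ and $u_0$ is a continuous section of $P(S)$, then \eqref{eq:flow} has a unique solution $(A,u)\in C_T(H^1\times C^0)$ starting at $(A_0,u_0)$ with $\mu\in L^2_TH^1_0$. It satisfies
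\[
\Mod a_{C_TH^1}\le C,\qquad\Mod\mu_{L^1_TW^{1,p}_0}\le C\Mod{\mu_0}_{L^2}.
\]
It has the form $g_t(A_0,u_0)$, where $g\in C_TW^{1,p}$ solves $\partial_tg=-i\mu g$, $g_0=1$.
\end{proposition}

\begin{proof}
Constants in this proof may depend on $\rho$ and $S$, but not on $T$. Put $\mu_0=F_{A_0,u_0}$, so that $\Mod{\mu_0}_{L^2}\le C$. Let $\mathcal B$ be the closed unit ball of $L^1_TL^2$.

\smallskip
{\sc Step 1}: \emph{A path of pairs for each $N\in\mathcal B$.}
Define $\nu$ by \eqref{eq:duhamel}, and consider the linear equations
\begin{equation}\label{eq:volterra}
g_t=1-i\int_0^t\nu g,\qquad a_t=a_0+*\nabla\!\int_0^t\nu+\int_0^t*[a,\nu].
\end{equation}
By Lemma \ref{lem:linear}, the term $*\nabla\int_0^t\nu$ is bounded in $C_TH^1$. By \eqref{eq:sob}, the operator $g\mapsto\int_0^t\nu g$ on $C_TW^{1,p}$ and the operator $a\mapsto\int_0^t*[a,\nu]$ on $C_TH^1$ have norm at most $C\Mod\nu_{L^1_TW^{1,p}}\le CT^{1/p}$. For small $T$, the Neumann series therefore solves \eqref{eq:volterra} uniquely, with
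\[
\Mod{g-1}_{C_TW^{1,p}}\le CT^{1/p},\qquad\Mod a_{C_TH^1}\le C .
\]
If $(g',a')$ corresponds to $N'\in\mathcal B$, subtracting the equations and applying Lemma \ref{lem:linear} to $\nu-\nu'$ gives
\begin{equation}\label{eq:lip}
\Mod{g-g'}_{C_TW^{1,p}}+\Mod{a-a'}_{C_TH^1}\le C\Mod{N-N'}_{L^1_TL^2}.
\end{equation}
At each point of $\Sig$, the matrix $g$ solves $\partial_tg=-i\nu g$ and so lies in $G$. For small $T$ it lies in a fixed compact neighborhood of $1$. Put $A=B+a$ and $u=gu_0$. Then $u$ takes values in a fixed compact set, and $(A,u)$ satisfies \eqref{eq:ode}. Also $A=gA_0$, because both sides solve the second equation of \eqref{eq:volterra} in $C_TL^p$, where its solution is again unique.

\smallskip
{\sc Step 2}: \emph{The contraction.}
Let $M_{A,u}=\Lambda-\D_{A,u}$. In a local orthonormal frame $e_1,e_2$,
\[
M_{A,u}\nu=\nu-[\nabla^*a,\nu]+\sum_{l}\Bigl(2[a(e_l),\nabla_{e_l}\nu]+[a(e_l),[a(e_l),\nu]]\Bigr)-L_u^*L_u\nu .
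\]
We have $\nabla^*a\in L^2$ and $a\in L^4$, while $W^{1,p}\subset C^0\cap W^{1,4}$. Hence $M_{A,u}:W^{1,p}\to L^2$ has norm at most $C$. In operator norm it is a Lipschitz function of $(a,g)\in H^1\times C^0$, on the bounded set found in Step 1. Define $\NN(N)=M_{A,u}\nu$. Write
\[
\NN(N)-\NN(N')=M_{A,u}(\nu-\nu')+(M_{A,u}-M_{A',u'})\nu'.
\]
Lemma \ref{lem:linear} and \eqref{eq:lip} then give
\begin{align*}
\Mod{\NN(N)}_{L^1_TL^2}&\le CT^{1/p}\bigl(\Mod{\mu_0}_{L^2}+\Mod N_{L^1_TL^2}\bigr),\\
\Mod{\NN(N)-\NN(N')}_{L^1_TL^2}&\le CT^{1/p}\Mod{N-N'}_{L^1_TL^2}.
\end{align*}
For small $T$, the map $\NN$ is a contraction of $\mathcal B$, and its fixed point satisfies $\Mod N_{L^1_TL^2}\le\Mod{\mu_0}_{L^2}$. Thus $\Mod\nu_{L^1_TW^{1,p}}\le C\Mod{\mu_0}_{L^2}$.

At the fixed point, $\partial_t\nu=-\D_{A,u}\nu$. By Lemma \ref{lem:var}(a) this equals $\partial_tF_{A,u}$. Since $\nu$ and $F_{A,u}$ agree at $t=0$, they agree for all $t$. So $(A,u)$ solves \eqref{eq:flow}.

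\smallskip
{\sc Step 3}: \emph{Uniqueness.}
Let $(A,u)$ be any solution in the stated class. Keep $(A,u)$ fixed and apply the estimates of Step 2 to the affine map $N\mapsto M_{A,u}\nu$. On a short time interval we obtain a fixed point $N\in\mathcal B$, whose $\nu$ solves $\partial_t\nu=-\D_{A,u}\nu$. By Lemma \ref{lem:var}(a), $\mu$ solves the same equation with the same initial value, so $\mu=\nu$ by Lemma \ref{lem:var}(b). Uniqueness for the ordinary differential equations \eqref{eq:ode} shows that $(A,u)$ is the path attached to $N$ in Step 1. Hence $N$ is the fixed point of $\NN$. Two solutions that agree at one time therefore agree slightly later, and by continuity they agree throughout.
\end{proof}

Thus each initial pair has a maximal solution. On its interval of existence it equals $g_t(A_0,u_0)$, where
\begin{equation}\label{eq:g}
\partial_tg=-i\mu g,\qquad g_0=1,\qquad g_t|_{\partial\Sig}=1,
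\end{equation}
and $t\mapsto g_t$ is continuous in $W^{1,p}$.

\begin{corollary}[Long time existence]\label{cor:global}
Suppose the maximal solution takes values in $P(S)$ for a compact invariant set $S$; this is automatic if $X$ is compact. Then it is defined on $[0,\infty)$, and there are $T,C>0$ such that \eqref{eq:key} holds for all $s\geq0$.
\end{corollary}

\begin{proof}
By \eqref{eq:diss}, $\Mod{F_{A_s}}_{L^2}\le\Mod{\mu_0}_{L^2}+C$ for all $s$ in the interval of existence. By Theorem \ref{thm:uh}, there is a $\rho$ independent of $s$ such that some $H^2$ gauge transform of $A_s$ lies within $H^1$ distance $\rho$ of $B$. Time independent $H^2$ gauge transformations take solutions to solutions. So Proposition \ref{prop:local} continues the flow to $[s,s+T]$, with $T$ independent of $s$. In the chosen gauge, the two estimates of that proposition and \eqref{eq:sob} give \eqref{eq:key}. Both sides of \eqref{eq:key} are gauge invariant.
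\end{proof}

\subsection{Smoothness modulo gauge}
Put $h_t=g_t^*g_t=e^{2i\xi_t}$ and $k_t=e^{i\xi_t}g_t^{-1}$. Then $k_t$ is unitary, $\xi_t$ vanishes on $\partial\Sig$, and
\[
(\tilde A_t,\tilde u_t):=k_t(A_t,u_t)=e^{i\xi_t}(A_0,u_0).
\]

\begin{proposition}\label{prop:smooth}
Let $(A_0,u_0)$ be smooth. On the interval of existence, $t\mapsto k_t$ is continuous in $H^2$, and $\xi$ is smooth outside $\{0\}\times\partial\Sig$. If $g_t$ and $g_t^{-1}$ are bounded in $W^{1,p}$ on $[0,\infty)$, then $\{\xi_t\}_{t\ge1}$ is bounded in $C^l(\Sig)$ for every $l$.
\end{proposition}

\begin{proof}
By \eqref{eq:act} and \eqref{eq:sob}, the form $\delbar_{A_0}g_t=-(A_t-A_0)^{0,1}g_t$ is continuous in $t$ with values in $H^1$. The operators $\Delta_{A_0}$ and $2\delbar_{A_0}^*\delbar_{A_0}$ differ by a term of order zero, so $\Delta_{A_0}g_t$ is continuous in $L^2$. Since $g_t-1\in H^1_0$, it follows that $g_t$ is continuous in $H^2$. The same then holds for $h_t$ and $k_t$.

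By \eqref{eq:g}, $\partial_th=-2ig^*\mu g$. Add this to \eqref{eq:curv}. The curvature of $A_t$ cancels, and equivariance of $\Phi$ gives
\begin{equation}\label{eq:h}
(\partial_t+\Delta_{A_0})h=\RR_{A_0}(h)-2i\,h^{1/2}\,\Phi(h^{1/2}u_0)\,h^{1/2}.
\end{equation}
Also $h=1$ at $t=0$ and on $\partial\Sig$. In a local trivialization, \eqref{eq:h} reads $(\partial_t+\Delta)h=f(z,h,dh)$. Here $\Delta$ is the scalar Laplacian, and $f$ is smooth and a polynomial of degree two in $dh$.

On compact time intervals $h$ is bounded in $W^{1,p}$ and $h^{-1}$ in $C^0$. So $f(z,h,dh)\in L^{p/2}$, and $p/2>4$. By Theorem \ref{thm:par}(a), away from the corner $h$ lies in the parabolic H\"older class $\mathcal C^{1+\alpha}$ for some $\alpha\in(0,1)$. If $h\in\mathcal C^{l+1+\alpha}$, then $f(z,h,dh)\in\mathcal C^{l+\alpha}$, and Theorem \ref{thm:par}(b) gives $h\in\mathcal C^{l+2+\alpha}$. By induction $h$ is smooth, and so is $\xi$. Under the last hypothesis of the proposition, the same estimates on the time intervals $[t-1,t+1]$ are uniform in $t\geq1$.
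\end{proof}

Corollary \ref{cor:global} and Proposition \ref{prop:smooth} prove Theorem \ref{thm:exist}.

\section{Convergence}\label{sec:conv}

Suppose $\Sig$ is closed. The last term of \eqref{eq:energy} is constant along the smooth path $(\tilde A_t,\tilde u_t)$. Hence \eqref{eq:diss} gives
\begin{equation}\label{eq:endec}
E(\tilde A_t,\tilde u_t)\le E(A_0,u_0).
\end{equation}

\subsection{A gauge for sequences of connections}
In this subsection and the next, $\Sig$ is closed. These two subsections are needed only for Theorem \ref{thm:conv} on closed surfaces.

\begin{lemma}\label{lem:AB}
Let $A_j\to A_*$ in $L^p$. For large $j$ there are sections $\zeta_j$ of $P(\g)$, converging in $W^{1,p}$, such that the connections $e^{\zeta_j}A_j$ are smooth and converge in $C^\infty$.
\end{lemma}

\begin{proof}
Identify $P(\kk)$-valued $1$-forms with their $(0,1)$-parts. The operator $\delbar_{A_*}:W^{1,p}\to L^p$ on sections of $P(\g)$ is a compact perturbation of $\delbar_B$, so it is Fredholm. Choose a closed complement $V$ of its kernel, and a finite dimensional complement $W$ of its image consisting of smooth forms. For $L^p$ connections $A$, $\zeta\in V$ and $\beta\in W$, put
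\[
\Theta(A,\zeta,\beta)=(A,\;e^\zeta A-\beta).
\]
The derivative of $\Theta$ at $(A_*,0,0)$ is $(\dot A,\dot\zeta,\dot\beta)\mapsto(\dot A,\dot A-\delbar_{A_*}\dot\zeta-\dot\beta)$, which is invertible. So $\Theta$ has a continuous local inverse on $U\times U$, for some $L^p$ neighborhood $U$ of $A_*$. Pick a smooth $B'\in U$ and set $(A_j,\zeta_j,\beta_j)=\Theta^{-1}(A_j,B')$. Then $e^{\zeta_j}A_j=B'+\beta_j$. The sequence $\zeta_j$ converges in $W^{1,p}$, and $\beta_j$ converges in the finite dimensional space $W$.
\end{proof}

\begin{lemma}\label{lem:gauge}
Let $A_j$ be smooth connections such that $F_{A_j}$ and $d_{A_j}{*F_{A_j}}$ are bounded in $L^2$. After passing to a subsequence, we can write
\[
k_jA_j=e^{i\eta_j}B_j .
\]
Here the $k_j$ are smooth gauge transformations, the $B_j$ are connections converging in $C^\infty$, and the $\eta_j$ are smooth sections of $P(\kk)$ converging weakly in $H^3$.
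\end{lemma}

\begin{proof}
By Theorem \ref{thm:uh}, we may assume that $\kappa_jA_j$ converges in $L^p$ for some $H^2$ gauge transformations $\kappa_j$. Lemma \ref{lem:AB} gives connections $B_j=e^{\zeta_j}\kappa_jA_j$ converging in $C^\infty$. The transformation $e^{\zeta_j}\kappa_j$ relates two smooth connections, so it is smooth by \eqref{eq:act} and elliptic regularity. Write its inverse as $k_j^{-1}e^{i\eta_j}$. Then $k_jA_j=e^{i\eta_j}B_j$. Moreover
\[
h_j:=e^{2i\eta_j}=(e^{-\zeta_j})^*e^{-\zeta_j}
\]
converges in $W^{1,p}$, and so does its inverse. In particular $k_jA_j-B$ is bounded in $L^p$.

Let $f_j=*F_{k_jA_j}$. By Kato's inequality, $|f_j|$ is bounded in $H^1$ and hence in $L^p$. Since $\nabla f_j=d_{k_jA_j}f_j-[k_jA_j-B,f_j]$, the sequence $f_j$ is bounded in $H^1$. By \eqref{eq:curv},
\[
\Delta_{B_j}h_j=2i\,h_j^{1/2}f_j\,h_j^{1/2}+\RR_{B_j}(h_j).
\]
The right side is bounded in $L^{p/2}$, so $h_j$ is bounded in $W^{2,p/2}\subset C^1$. The right side is then bounded in $H^1$. Hence $h_j$ is bounded in $H^3$, and so is $\eta_j$.
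\end{proof}

\subsection{Convergence of a subsequence}

\begin{proof}[Proof of Theorem \ref{thm:conv} for closed $\Sig$]
By \eqref{eq:diss}, $\Q_{A_t,u_t}(\mu_t)$ is integrable on $[0,\infty)$. Choose $t_j\to\infty$ along which it tends to zero. Write $(A_j,u_j)=(\tilde A_{t_j},\tilde u_{t_j})$ and $\mu_j=F_{A_j,u_j}$. We have
\[
d_{A_j}{*F_{A_j}}=d_{A_j}\mu_j-d\Phi(d_{A_j}u_j),
\]
so \eqref{eq:endec} shows that Lemma \ref{lem:gauge} applies. Replace $(A_j,u_j)$ by $k_j(A_j,u_j)$. Then
\[
(A_j,u_j)=e^{i\eta_j}(B_j,v_j),\qquad\delbar_{B_j}v_j=0,
\]
where $B_j\to B_\infty$ smoothly, and $\eta_j\to\eta_\infty$ weakly in $H^3$ and therefore strongly in $C^1$. By \eqref{eq:act}, $A_j$ converges weakly in $H^2$ to $A_\infty=e^{i\eta_\infty}B_\infty$. This is (a).

The $B_j$ define complex structures on the closed manifold $P(X)$ that converge smoothly. Their limit is tamed by the symplectic form $\Omega_{B_\infty}+c\,\mathrm{dvol}_\Sig$ when $c$ is large. The $u_j$ are bounded in $H^1$ by \eqref{eq:endec}, hence so are the holomorphic curves $v_j=e^{-i\eta_j}u_j$. By Theorem \ref{thm:gromov}, a subsequence of $v_j$ Gromov converges, with a finite bubbling set $Z$ and a smooth principal component $v_\infty$. The bubbles over $z\in Z$ lie in the fiber over $z$, because the projections to $\Sig$ of the rescaled maps converge to $z$.

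The maps $e^{i\eta_j}$ are diffeomorphisms of $P(X)$ that converge in $C^1$, are homotopic to the identity, and act biholomorphically on each fiber. Applying them, we see that $u_j$ Gromov converges, in $C^1$ away from the nodes. The principal component is $u_\infty=e^{i\eta_\infty}v_\infty\in C^1$, and each bubble $w$ over $z$ is replaced by $e^{i\eta_\infty(z)}w$. This is (b).

Finally, $F_{A_j}\to F_{A_\infty}$ in $L^2$ by (a), and $\Phi(u_j)\to\Phi(u_\infty)$ in $L^2$ by dominated convergence. So $\mu_j\to\mu_\infty:=F_{A_\infty,u_\infty}$ in $L^2$. It follows that $d_{A_j}\mu_j\to d_{A_\infty}\mu_\infty$ as distributions, and that $|L_{u_j}\mu_j|\to|L_{u_\infty}\mu_\infty|$ in $L^2$. Both limits vanish by the choice of $t_j$. This is (d).
\end{proof}

No energy is lost in this limit. Indeed $\Mod{\mu_j}_{L^2}\to\Mod{\mu_\infty}_{L^2}$ and the homology class is preserved. So by \eqref{eq:energy}, $E(A_j,u_j)$ tends to $E(A_\infty,u_\infty)$ plus the symplectic area of the bubbles.

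\subsection{Convergence to a vortex}

\begin{lemma}[Spectral gap]\label{lem:gap}
Under the hypotheses of Theorem \ref{thm:bdry} or Theorem \ref{thm:closed}, there is $\lambda>0$ such that
\[
\Q_{\tilde A_t,\tilde u_t}(\eta)\ge\lambda\Mod\eta_{L^2}^2\qquad\text{for all }t>0\text{ and }\eta\in H^1_0 .
\]
\end{lemma}

\begin{proof}
Write $\Q=\Q_{\tilde A_t,\tilde u_t}(\eta)$ and $f=|\eta|$. By Kato's inequality, $\Mod{df}_{L^2}^2\le\Q$. If $\partial\Sig\ne\emptyset$, then $f\in H^1_0$, and Poincar\'e's inequality finishes the proof.

If $\Sig$ is closed, choose $0<c<c_0$ with $2E(A_0,u_0)<c^2\vol(\Sig)$. Let $U\subset\Sig$ be the set where $|\Phi(\tilde u_t)|\le c$. By \eqref{eq:endec} and Chebyshev's inequality,
\[
\vol(U)\ge m:=\vol(\Sig)-2E(A_0,u_0)/c^2>0 .
\]
The map $L_x$ is injective for all $x$ in the compact set $\{|\Phi|\le c\}$. So $f\le C|L_{\tilde u_t}\eta|$ on $U$, with $C$ independent of $t$. Let $\bar f$ be the mean of $f$. Poincar\'e's inequality gives $\Mod{f-\bar f}_{L^2}\le C\Q^{1/2}$, and therefore
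\[
m^{1/2}\bar f\le\Mod f_{L^2(U)}+\Mod{f-\bar f}_{L^2}\le C\Q^{1/2}.
\]
These two bounds give $\Mod f_{L^2}^2\le C\Q$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:bdry} and \ref{thm:closed}]
(a) By gauge invariance, Lemma \ref{lem:gap} and \eqref{eq:diss} give $\Mod{\mu_t}_{L^2}\le e^{-\lambda t}\Mod{\mu_0}_{L^2}$. Summing \eqref{eq:key} over $s=0,T,2T,\dots$, we get
\[
\int_0^\infty\bigl(\Mod{\mu_t}_{C^0}+\Mod{d_{A_t}\mu_t}_{L^p}\bigr)\,dt<\infty .
\]
Since $\partial_ta=*d_A\mu$, the form $a_t$ is bounded in $L^p$. Since $\nabla\mu=d_A\mu-[a,\mu]$, it follows that $\int_0^\infty\Mod{\mu_t}_{W^{1,p}}\,dt<\infty$. Now apply Gronwall's inequality to
\[
\partial_tg=-i\mu g,\qquad\partial_t(g^{-1})=ig^{-1}\mu
\]
in the Banach algebra $W^{1,p}$. It shows that $g_t$ and $g_t^{-1}$ are bounded, and then that they converge as $t\to\infty$. So $\xi_t$ converges uniformly to a section $\xi$ vanishing on $\partial\Sig$. By Proposition \ref{prop:smooth}, the convergence is in $C^\infty$. Hence $(\tilde A_t,\tilde u_t)$ converges smoothly to
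\[
(A_\infty,u_\infty):=e^{i\xi}(A_0,u_0).
\]
This pair is holomorphic, and it is a vortex because $\Mod{\mu_t}_{L^2}\to0$.

(b) Suppose $k_j(\tilde A_{t_j},\tilde u_{t_j})$ converges as in Theorem \ref{thm:conv}. In the identity
\[
\nabla k_j=k_j(\tilde A_{t_j}-B)-(k_j\tilde A_{t_j}-B)k_j,
\]
both forms in parentheses are bounded in $H^2\subset W^{1,p}$. So $k_j$ is bounded in $W^{1,p}$, and then in $W^{2,p}$. A subsequence converges in $C^1$ to a gauge transformation $k$. The limit in question is therefore $k(A_\infty,u_\infty)$, and there is no bubbling.

(c) Suppose $e^{i\xi'}(A_0,u_0)$ is a vortex, with $\xi'\in H^2\cap H^1_0$. Write $e^{i\xi'}e^{-i\xi}=ke^{i\eta}$, so that $\eta\in H^2\cap H^1_0$. The path $x_s=e^{is\eta}(A_\infty,u_\infty)$, $0\le s\le1$, begins and ends at a vortex. By Lemma \ref{lem:var}(a), with $\nu=-\eta$,
\[
0=\int_0^1\frac d{ds}\lan F_{x_s},\eta\ran_{L^2}\,ds=\int_0^1\Q_{x_s}(\eta)\,ds .
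\]
The integrand is continuous and nonnegative, so $\Q_{A_\infty,u_\infty}(\eta)=0$. The inequality of Lemma \ref{lem:gap} passes to the smooth limit, and gives $\eta=0$. Thus $e^{i\xi'}=ke^{i\xi}$, and uniqueness of the polar decomposition gives $\xi'=\xi$.
\end{proof}

When $\partial\Sig\neq\emptyset$, Theorem \ref{thm:conv} follows from Theorem \ref{thm:bdry}(a), with $k_j=1$, $Z=\emptyset$ and any sequence $t_j\to\infty$.

\section{Vector space targets}\label{sec:vs}

Let $X$ be a unitary representation of $K$ with proper moment map. This covers any symplectic vector space with a linear action and proper moment map, after the choice of an invariant compatible complex structure. The moment map satisfies
\begin{equation}\label{eq:quad}
\lan J\xi x,x\ran=2\lan\Phi(x)-\Phi(0),\xi\ran .
\end{equation}
We need only confine the flow to a compact set. The following maximum principle argument appears, for closed base manifolds, in \cite{Hong} and \cite{Tr}.

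\begin{lemma}\label{lem:bound}
Let $(A_0,u_0)$ be a smooth gauged holomorphic map. Choose $r\ge\sup|u_0|$ such that $|\Phi(x)|>|\Phi(0)|$ whenever $|x|>r$. Then $|u_t|\le r$ for as long as the flow exists.
\end{lemma}

\begin{proof}
The function $w=\frac12|u|^2$ is continuous and gauge invariant. By Proposition \ref{prop:smooth} it is smooth for $t>0$. For a holomorphic section, $d_A^*d_Au=J(*F_A)u$. Therefore
\[
\Delta w=\lan J(*F_A)u,u\ran-|d_Au|^2,\qquad\partial_tw=-\lan J\mu u,u\ran .
\]
Adding these and using \eqref{eq:quad}, we find
\[
(\partial_t+\Delta)w=-|d_Au|^2-2\lan\Phi(u)-\Phi(0),\Phi(u)\ran,
\]
which is negative wherever $|u|>r$. By \eqref{eq:g}, $u_t=u_0$ on $\partial\Sig$. So a maximum of $w$ on $[0,T]\times\Sig$ that exceeds $r^2/2$ would occur at an interior point of $\Sig$ and a positive time. At such a point $(\partial_t+\Delta)w\ge0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vs}]
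By Lemma \ref{lem:bound}, Corollary \ref{cor:global} applies with $S=\{|x|\le r\}$. Together with Proposition \ref{prop:smooth}, this gives Theorem \ref{thm:exist}.

In Section \ref{sec:conv}, compactness of $X$ was used in three ways. First, it gave bounds on $\Phi$, $d\Phi$ and the action along the flow; these now follow from Lemma \ref{lem:bound}. Second, it gave compactness of $\{|\Phi|\le c\}$, which now follows from properness. Third, it allowed us to apply Theorem \ref{thm:gromov} to the $v_j$. These are now uniformly bounded sections of a vector bundle, with $\delbar_{B_j}v_j=0$. By elliptic estimates a subsequence converges smoothly, so $Z=\emptyset$. The rest of the argument is unchanged.
\end{proof}

\appendix
\section{Analytic results used in the proofs}

\begin{theorem}[{Uhlenbeck \cite{Uh}; see \cite[Theorem A]{Weh}}]\label{thm:uh}
Let $A_j$ be $H^1$ connections on a principal $K$-bundle over a compact surface, possibly with boundary, whose curvatures are bounded in $L^2$. Then there are $H^2$ gauge transformations $\kappa_j$ such that a subsequence of $\kappa_jA_j$ converges weakly in $H^1$.
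\end{theorem}

Arguing by contradiction, we see that a bound on $\Mod{F_A}_{L^2}$ gives a bound on $\inf_\kappa\Mod{\kappa A-B}_{H^1}$. This is the form used in Corollary \ref{cor:global}.

For a non-integer $l>0$, let $\mathcal C^l$ denote the parabolic H\"older space of order $l$, in which one time derivative counts as two space derivatives.

\begin{theorem}[{Linear parabolic regularity \cite[Lemma II.3.3 and Chapter IV, \S\S5, 9, 10]{LSU}}]\label{thm:par}
Let $U$ be a relatively open subset of $[0,\infty)\times\Sig$ that does not meet $\{0\}\times\partial\Sig$, and let $U'\Subset U$. Let $v$ be a bounded function on $U$ with $\partial_tv,dv,\nabla dv\in L^2(U)$. Suppose that $v$ is constant on the part of $U$ where $t=0$ or $z\in\partial\Sig$, and put $f=(\partial_t+\Delta)v$.
\begin{enumerate}
\item[(a)] If $f\in L^q(U)$ with $4<q<\infty$, then $v\in\mathcal C^{2-4/q}(U')$.
\item[(b)] If $f\in\mathcal C^l(U)$, then $v\in\mathcal C^{l+2}(U')$.
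\end{enumerate}
In each case, the norm of $v$ on $U'$ is at most a constant times the sum of $\sup_U|v|$ and the norm of $f$ on $U$.
\end{theorem}

\begin{theorem}[{Gromov compactness \cite{PW,Ye}; see also \cite[Chapters 4 and 5]{MS}}]\label{thm:gromov}
Let $J_j\to J_\infty$ be smoothly converging almost complex structures on a closed symplectic manifold $M$, with $J_\infty$ tame. Let $v_j:\Sig\to M$ be $J_j$-holomorphic maps from a closed Riemann surface, bounded in $H^1$. Then a subsequence Gromov converges, in the following sense.
\begin{enumerate}
\item[(a)] The set $Z$ of points at which $|dv_j|$ blows up is finite. On $\Sig\setminus Z$ the $v_j$ converge in $C^\infty_{\rm loc}$ to a $J_\infty$-holomorphic map $v_\infty:\Sig\to M$.
\item[(b)] Rescalings of $v_j$ at the points of $Z$ converge, smoothly away from the nodes, to trees of $J_\infty$-holomorphic spheres attached to $v_\infty$.
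\item[(c)] The resulting nodal map is continuous, and it represents the homology class of $v_j$ for large $j$.
\end{enumerate}
\end{theorem}

\end{document}
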